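\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SLtwoC}{\mathrm{SL}(2,\CC)}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Maps and dynamics of Markoff-Hurwitz varieties]{Polynomial maps between Markoff-Hurwitz varieties and the dynamics of their automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the polynomial maps between any two of the complex varieties
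$$x_1^2+\cdots+x_n^2-x_1\cdots x_n=\mu,\qquad n\ge 3,$$
with no assumption of invertibility or of equal dimension. We also prove, for all $n$ and $\mu$, that the domain of discontinuity found by Hu, Tan and Zhang is the largest one, and that the action on its complement is conservative. For $n\ge4$ the complement contains an open set on which the action is ergodic, and which accumulates on the whole boundary of the domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

The equations of Markoff and Hurwitz are solved in integers by descent: each is quadratic in every variable, and one passes from a solution to a smaller one by exchanging two roots. Over $\CC$, the same operation gives a large group of symmetries of the polynomial
$$H(x)=x_1^2+\cdots+x_n^2-x_1\cdots x_n,\qquad n\ge3,$$
and of its level sets $V_{n,\mu}=\{x\in\CC^n\mid H(x)=\mu\}$, the \emph{Markoff-Hurwitz varieties}. Let $b_i$ be the involution which replaces $x_i$ by $\prod_{j\ne i}x_j-x_i$. The $b_i$ generate a free product $\Gamma_n$ of $n$ groups of order two. Adjoining the permutations and the even sign changes of the coordinates gives a finite extension $\Gamma_n^*$.

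Hu, Tan and Zhang \cite{HTZ}, extending a theorem of Horowitz \cite{Hor} for $n=3$, proved that $\Gamma_n^*$ is the group of all polynomial automorphisms of $\CC^n$ which preserve $H$. They also constructed an open set $\D\subset\CC^n$ on which $\Gamma_n$ acts properly discontinuously. Their work leads to three questions, of which the last two are raised in \cite[\S5]{HTZ}.

\smallskip
Question 1. What becomes of the classification for maps which are defined on one level set only, are not invertible, or change the number of variables?

Question 2. Is $\D$ the largest domain of discontinuity?

Question 3. Is there a natural set outside $\D$ on which $\Gamma_n$ acts ergodically?
\smallskip

To answer Question 1 we need two families of maps. For $m\le n$, a \emph{standard embedding} $V_{m,\mu}\to V_{n,\nu}$ is a map
$$(x_1,\dots,x_m)\mapsto(\zeta_1x_1,\dots,\zeta_mx_m,c_{m+1},\dots,c_n)$$
whose constants satisfy
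$$\zeta_1^2=\cdots=\zeta_m^2=\zeta_1\cdots\zeta_m\,c_{m+1}\cdots c_n=:\omega\neq0,\qquad \nu=\omega\mu+\sum_{j>m}c_j^2 .$$
Next, the Cayley cubic $V_{3,4}$ is the quotient of $(\CC^*)^2$ by inversion, by means of
\begin{equation}\label{eq:cayley}
(\lambda,w)\mapsto\big(\lambda^{-1}w+\lambda w^{-1},\ w+w^{-1},\ \lambda+\lambda^{-1}\big).
\end{equation}
Surjective algebraic endomorphisms of the group $(\CC^*)^2$ therefore induce self-maps of $V_{3,4}$, called \emph{monomial maps}.

\begin{thm}\label{thm:maps}
Let $m,n\ge3$ and $\mu,\nu\in\CC$, and let $f:V_{m,\mu}\to V_{n,\nu}$ be any polynomial map. After composing $f$ with an element of $\Gamma_n^*$, one of the following holds:
\begin{enumerate}
\item the image of $f$ lies in the quadric $V_{n,\nu}\cap\{x_n=0\}$;
\item the image of $f$ lies in an affine line on which $x_3,\dots,x_n$ are constant;
\item $f$ is a standard embedding;
\item $(m,\mu)=(3,4)$, and $f$ is a monomial map followed by a standard embedding.
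\end{enumerate}
\end{thm}

\begin{cor}\label{cor:dominant}
Let $(m,\mu)\ne(3,4)$. Every dominant polynomial map $V_{m,\mu}\to V_{n,\nu}$ is an isomorphism, and one exists if and only if $m=n$ and $\mu^{n-2}=\nu^{n-2}$. The dominant self-maps of $V_{m,\mu}$ form the group $\Gamma_m^*$ if $\mu\ne0$, and a group containing $\Gamma_m^*$ with index $m-2$ if $\mu=0$.
\end{cor}

For the other two questions we recall the definition of $\D$. Let $\Delta$ be the Cayley tree of $\Gamma_n$, in which $g$ and $gb_i$ are joined by an edge of color $i$. Let $\A$ be the set of \emph{alternating geodesics}, that is, bi-infinite geodesics which use only two colors. Put $\phi_{ij}(x)=\prod_{k\ne i,j}x_k$. A point $a\in\CC^n$ assigns the vector $\Phi_a(g)=g^{-1}(a)$ to each vertex $g$. To $\gamma\in\A$ with colors $i,j$ it assigns the number $\phi_a(\gamma)=\phi_{ij}(\Phi_a(g))$, where $g$ is any vertex of $\gamma$. Write
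$$\A_a(K)=\{\gamma\in\A \mid |\phi_a(\gamma)|\le K\}.$$
Then $\D$ is the set of $a$ satisfying the \emph{Bowditch conditions}:
\begin{itemize}
\item[(B1)] $\phi_a(\gamma)\notin[-2,2]$ for every $\gamma\in\A$;
\item[(B2)] $\A_a(K)$ is finite for some $K>2$.
\end{itemize}
Each $V_{n,\mu}$ carries an invariant smooth measure, described in \S\ref{ss:volume}. Our second theorem answers Question 2 on every level set.

\begin{thm}\label{thm:max}
Let $n\ge3$, $\mu\in\CC$ and $V=V_{n,\mu}$.
\begin{enumerate}
\item The action of $\Gamma_n$ on $V\setminus\D$ is conservative: if $S\subset V\setminus\D$ is a Borel set, then almost every $a\in S$ satisfies $g(a)\in S$ for infinitely many $g\in\Gamma_n$.
\item A point of $V$ lies in $\D$ if and only if it has a neighborhood $U$ in $V$ such that $gU\cap U\ne\emptyset$ for only finitely many $g\in\Gamma_n$.
\end{enumerate}
In particular, $\D$ contains every open subset of $V$, and every open subset of $\CC^n$, on which $\Gamma_n$ acts properly discontinuously.
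\end{thm}

The third theorem answers Question 3 in four or more variables.

\begin{thm}\label{thm:erg}
Let $n\ge4$, $\mu\in\CC$ and $V=V_{n,\mu}$. There is a non-empty invariant open set $\E\subset V$, disjoint from $\D$, on which $\Gamma_n$ acts ergodically. The closure of $\E$ contains every point of $V$ at which {\rm(B1)} fails, and the boundary of $\D\cap V$ in $V$.
\end{thm}

We do not prove that $\E$ has full measure in $V\setminus\D$; see \S\ref{s:further}.

\medskip
\noindent{\it Remarks:}
\begin{enumerate}
\item Corollary \ref{cor:dominant} contains the classification of \cite{HTZ}. Indeed, an automorphism of $\CC^n$ preserving $H$ must agree with one element of the countable group $\Gamma_n^*$ on infinitely many level sets, and hence everywhere. Cotti and Varchenko \cite[Theorem A.3]{CV} had shown that an endomorphism of $\CC^n$ of maximal rank preserving $H$ is invertible. The automorphism group of a single level set is stated to be $\Gamma_n^*$ in the arXiv version of \cite[\S2.1]{GMR}, with a reference to \cite{HTZ}, which however treats only the ambient space. For $\mu=0$ and $n\ge4$, some diagonal maps must be added.

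\item For $n=3$, the automorphisms of a level set go back to \`El'-Huti \cite{EH}; see \cite{CPS} for a recent account. Abboud \cite[Theorem B]{Abb} proved that dominant endomorphisms of smooth cubic surfaces of Markov type are automorphisms, and pointed out the monomial maps of the Cayley cubic. Our proof starts with the degree reduction of \cite{Hor,HTZ}, applied to the degree along a conic in place of the total degree. Valuations of this kind were used for character varieties by March\'e and Simon \cite{MS}.

\item For $n=3$, the set $\D$ is due to Bowditch \cite{Bow} and Tan, Wong and Zhang \cite{TWZ}, and the question of its maximality was noted by Minsky \cite{Min}. A computer-assisted proof of Bowditch's conjecture that $\D\cap V_{3,0}$ is the quasifuchsian locus is given in \cite{TZZ}. For $n\ge4$, bounds on two of the products $\phi_{ij}$ no longer confine a point to a compact set. The main step in Theorem \ref{thm:max} is to find an unbounded set of finite volume which serves instead.

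\item The proof of Theorem \ref{thm:erg} uses Ghys's iterated commutators \cite{Ghys}, which Rebelo and Roeder \cite{RR} applied to prove local non-discreteness when $n=3$. Loray and Rebelo \cite{LR} obtained ergodicity from maps close to the identity in the presence of an attracting fixed point. An invariant volume excludes such a point, and we use a smoothing argument in its place. The use of elliptic twists in \S\ref{ss:conics} follows Goldman \cite{Gol}.
\end{enumerate}

In \S\ref{s:setting} we collect the basic facts about the varieties and the tree. Theorem \ref{thm:max} is proved in \S\ref{s:max} and Theorem \ref{thm:erg} in \S\ref{s:erg}, and \S\ref{s:further} records what remains open. The proofs of Theorem \ref{thm:maps} and Corollary \ref{cor:dominant} are algebraic and are given in the Appendix.

\section{Setting and basic results}\label{s:setting}

In \S\S\ref{s:setting}--\ref{s:further} we write $V=V_{n,\mu}$. This variety is irreducible; see \S\ref{ss:degree}.

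\subsection{Results on the Bowditch conditions}
We use the following from \cite[Theorem 1.4, Propositions 2.3 and 3.11]{HTZ}, numbered as in the arXiv version.

\begin{prop}[Hu, Tan and Zhang]\label{prop:HTZ}\
\begin{enumerate}
\item[(a)] The set $\D$ is open and invariant, and $\Gamma_n$ acts properly discontinuously on it.
\item[(b)] If $a\in\D$, then $\A_a(K)$ is finite for every $K$.
\item[(c)] If no coordinate of $a$ vanishes and $K\ge2$, then the union of the members of $\A_a(K)$ is connected (or empty).
\end{enumerate}
\end{prop}

\subsection{Conics}\label{ss:basicconics}
Let $\pi_{ij}:V\to\CC^{n-2}$ forget $x_i$ and $x_j$. We call its fibers the \emph{$\{i,j\}$-conics}. Since $H-\mu$ is monic in $x_i$, the map $\pi_{ij}$ is open, and therefore so is $\phi_{ij}:V\to\CC$. Suppose that $\phi_{ij}=\lambda+\lambda^{-1}$ with $\lambda\ne\pm1$. In the linear coordinates
$$u=x_i-\lambda x_j,\qquad u'=x_i-\lambda^{-1}x_j,$$
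the conic is $uu'=\mu-\sum_{k\ne i,j}x_k^2$, and $b_ib_j$ multiplies $u$ and $u'$ by $\lambda^{\pm2}$ and $\lambda^{\mp2}$.

\subsection{Singular points and the invariant volume}\label{ss:volume}
Put $P=x_1\cdots x_n$. A critical point of $H$ is either the origin, or satisfies $x_i^2=P/2\ne0$ for all $i$, in which case $\phi_{ij}=\pm2$. So (B1) fails at every singular point of $V$. These points are nondegenerate. At the origin the Hessian is $2I$. At the others, multiplying its $i$-th row and column by $x_i$ for each $i$ gives the invertible matrix $P(2I-J)$, where all entries of $J$ are $1$.

Let $\vol$ be the Euclidean volume on $V$ divided by $|\nabla H|^2$. In the local coordinates $x_1,\dots,x_{n-1}$ it is Lebesgue measure divided by $|\partial H/\partial x_n|^2$. It is invariant, because each $b_i$ preserves $H$ and has Jacobian $-1$. It is finite on bounded sets: at distance $r$ from a singular point $|\nabla H|$ is comparable to $r$, while the part of $V$ within that distance has Euclidean volume $O(r^{2n-2})$.

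Each function $a\mapsto\phi_a(\gamma)$ is holomorphic and non-constant on $V$. Hence (B1) holds almost everywhere.

\subsection{Faithfulness}

\begin{lem}\label{lem:faithful}
For every $g\ne\id$ in $\Gamma_n$ there is $a\in V$ with $\|g(a)\|_\infty>\|a\|_\infty$. In particular, almost every point of $V$ has trivial stabilizer.
\end{lem}

\begin{proof}
Suppose that all $|x_k|>2$ and that $M:=\max_{k\ne i}|x_k|\ge|x_i|$. Then $|\prod_{k\ne i}x_k-x_i|>M$. So $b_i$ increases the norm, and $b_i(x)$ satisfies the same hypothesis for every index other than $i$. It is therefore enough to satisfy the hypothesis for the first letter $b_i$ applied in the reduced word for $g$. Choose $j\ne i$, put $x_k=3$ for $k\ne j$, and let $x_j$ be a root of $H=\mu$ of largest modulus. Then $|x_j|\ge3^{n-1}/2>3$. The last assertion follows since $V$ is irreducible.
\end{proof}

\section{Recurrence and the largest domain of discontinuity}\label{s:max}

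\subsection{A set of finite volume}
Fix $K\ge2$, and define
$$F_K=\big\{x\in V \mid \text{there are } i\ne j \text{ with } |x_i|=\min_k|x_k| \text{ and } |\phi_{ij}(x)|\le K\big\}.$$

\begin{lem}\label{lem:finite}
We have $\vol(F_K)<\infty$.
\end{lem}

\begin{proof}
By symmetry it suffices to consider the part where $|x_1|\le\cdots\le|x_n|$. There $|x_2\cdots x_{n-1}|\le K$, so $|x_1|\le K$ and $|x_1\cdots x_{n-1}|\le K^2$. Discarding a bounded set, we may assume that $|x_n|$ is large. The equation $H=\mu$ then forces $|x_{n-1}|\ge1$, and
$$|\partial H/\partial x_n|=|2x_n-x_1\cdots x_{n-1}|\ge|x_n|\ge|x_{n-1}|.$$
Put $s=2-1/n$. The projection to the first $n-1$ coordinates is at most two-to-one, so the volume in question is at most
$$2\int\Big(\frac{K}{|x_2\cdots x_{n-1}|}\Big)^{s}\frac{1}{|x_{n-1}|^2},$$
where we integrate with respect to Lebesgue measure over $|x_1|\le K$, $|x_{n-1}|\ge1$ and $|x_k|\le|x_{n-1}|$ for $2\le k\le n-2$. Since $s<2$, integration in $x_1,\dots,x_{n-2}$ leaves a constant multiple of
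$$\int_{|z|\ge1}|z|^{(n-3)(2-s)-s-2}=\int_{|z|\ge1}|z|^{-3-2/n}<\infty. \qedhere$$
\end{proof}

\subsection{Omitting a color}
Deleting all edges of color $i$ from $\Delta$ leaves a forest, whose components we call the \emph{subtrees omitting $i$}.

\begin{lem}\label{lem:omit}
Suppose that $a\in V$ satisfies {\rm(B1)}, that $\A_a(K)$ is infinite, and that $\Phi_a(v)\in F_K$ for only finitely many vertices $v$. Then infinitely many members of $\A_a(K)$ lie in a single subtree omitting some color.
\end{lem}

\begin{proof}
By Proposition \ref{prop:HTZ}(c), the union of the members of $\A_a(K)$ is a tree. Delete from it the vertices $v$ with $\Phi_a(v)\in F_K$, and their incident edges. Finitely many components remain, and all but finitely many members of $\A_a(K)$ are untouched. So some component $T$ contains infinitely many of them.

Consider an edge of $T$, of color $j$. It lies on a member of $\A_a(K)$, so for some $k\neq j$ we have $|\phi_{jk}|\le K$ at both of its ends. Neither end is mapped into $F_K$, so at neither end is $x_j$ a coordinate of least modulus. The other coordinates agree at the two ends. Hence the set of indices of the coordinates of least modulus is the same at both ends, and does not contain $j$. This non-empty set is thus constant on $T$, and none of its elements is the color of an edge of $T$.
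\end{proof}

\subsection{Wandering sets}
A Borel set $W\subset V$ is \emph{wandering} if its translates $gW$, $g\in\Gamma_n$, are pairwise disjoint.

\begin{prop}\label{prop:wandering}
If $W\subset V$ is wandering, then $\A_a(K)$ is finite for almost every $a\in W$. Consequently $\vol(W\setminus\D)=0$.
\end{prop}

\begin{proof}
We use induction on $n$, for all $\mu$ at once. By Lemma \ref{lem:finite},
$$\int_W\#\{g\mid g(a)\in F_K\}\,d\vol(a)=\sum_g\vol(gW\cap F_K)\le\vol(F_K)<\infty .$$
So Lemma \ref{lem:omit} applies to almost every $a\in W$ for which $\A_a(K)$ is infinite. If $n=3$, a subtree omitting a color is a single geodesic, and the first assertion follows.

Let $n\ge4$. There are countably many subtrees omitting a color, and translates of $W$ are wandering. By symmetry it therefore suffices to show that, for almost every $a\in W$, only finitely many members of $\A_a(K)$ lie in the subtree through the identity which omits $n$.

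Fix $c\ne0$ and choose $s$ with $s^{n-3}=c$. The map $x\mapsto(sx_1,\dots,sx_{n-1})$ identifies $V\cap\{x_n=c\}$ with $V_{n-1,\,s^2(\mu-c^2)}$. It commutes with $b_1,\dots,b_{n-1}$ and preserves $\phi_{ij}$ for $i,j<n$. It thus takes $W\cap\{x_n=c\}$ to a wandering set for $\Gamma_{n-1}$. The induction hypothesis gives the required finiteness almost everywhere on each slice, and Fubini's theorem completes the induction.

For the second assertion take $K=3$, and recall that (B1) holds almost everywhere.
\end{proof}

\subsection{Proof of maximality}

\begin{lem}\label{lem:harnack}
Let $U\subset V$ be a connected open set on which {\rm(B1)} holds everywhere. If $U$ meets $\D$, then $U\subset\D$.
\end{lem}

\begin{proof}
By \S\ref{ss:volume}, $U$ is a manifold. On $U$ we can write $\phi_a(\gamma)=\lambda_\gamma(a)+\lambda_\gamma(a)^{-1}$, with $\lambda_\gamma$ holomorphic and $|\lambda_\gamma|>1$. The functions $\log|\lambda_\gamma|$ are positive and pluriharmonic. Let $p\in U$ and $q\in U\cap\D$. Harnack's inequality gives a constant $C$, independent of $\gamma$, with $\log|\lambda_\gamma(q)|\le C\log|\lambda_\gamma(p)|$. Hence $\A_p(3)\subset\A_q(4^C+1)$, which is finite by Proposition \ref{prop:HTZ}(b).
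\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
(1) By Lemma \ref{lem:faithful} we may assume that all points of $S$ have trivial stabilizer. From each orbit which meets $S$ in a non-empty finite set, select the least point of that set in the lexicographic order of $\RR^{2n}$. The selected points form a wandering Borel set $W\subset V\setminus\D$. By Proposition \ref{prop:wandering}, $W$ is null, and hence so is $\Gamma_nW$.

(2) Points of $\D$ have such neighborhoods by Proposition \ref{prop:HTZ}(a). Conversely, let $U$ be such a neighborhood, which we may take open and connected. By (1), $U\setminus\D$ is null, so $U$ meets $\D$. Suppose that (B1) fails somewhere in $U$. Since $a\mapsto\phi_a(\gamma)$ is an open map, there are $a\in U$ and $\gamma\in\A$ with $\phi_a(\gamma)=\lambda+\lambda^{-1}$, where $\lambda\ne\pm1$ is a root of unity. By \S\ref{ss:basicconics}, a conjugate of a non-zero power of some $b_ib_j$ fixes $a$. Then $a$ has infinite stabilizer, contrary to the choice of $U$. So (B1) holds on $U$, and $U\subset\D$ by Lemma \ref{lem:harnack}.

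The assertion about $\CC^n$ follows by intersecting with each level set.
\end{proof}

\section{An open set of ergodicity}\label{s:erg}

\subsection{A local criterion}

\begin{prop}\label{prop:local}
Let $G$ be a group of biholomorphisms of a complex surface, fixing the origin of a coordinate chart. Let $\BB$ be a ball about the origin with closure in the chart. Suppose that
\begin{enumerate}
\item[(i)] the derivatives $L_g=Dg(0)$, $g\in G$, form a dense subgroup of $\SLtwoC$;
\item[(ii)] there is a finite set $\Sigma\subset G$ such that every $z\in\BB$ satisfies $|s(z)|\le|z|/2$ for some $s\in\Sigma$.
\end{enumerate}
Then every $G$-invariant Borel set is null or conull in $\BB$.
\end{prop}

\begin{proof}
We show that the indicator function $\chi$ of an invariant set agrees almost everywhere on $\BB\setminus\{0\}$ with a continuous function. This suffices, as $\BB\setminus\{0\}$ is connected. The letter $C$ denotes constants greater than $1$, which may increase from line to line.

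\smallskip
\emph{Step 1: elements close to the identity.}
Let $\mathcal K$ be the compact set of $2\times2$ matrices $A$ of operator norm $1$ with $|\tr A|\le1$. No such $A$ is scalar. The differences of its conjugates therefore span a non-zero invariant real subspace of $\mathfrak{sl}(2,\CC)$. This is the whole Lie algebra, which is simple over $\RR$. So $A$ has a conjugate $A'$ with $[A,A']\ne0$, and for every unit vector $v$ it has conjugates $A^{(1)},\dots,A^{(4)}$ such that the $A^{(i)}v$ form a real basis of $\CC^2$. By (i) and compactness, there are a finite set $\Sigma'\subset G$ and $\eta>0$ such that we can always conjugate by matrices $L_s$ with $s\in\Sigma'$, and obtain
\begin{equation}\label{eq:eta}
\|[A,A']\|\ge\eta,\qquad |{\det}_\RR(A^{(1)}v,\dots,A^{(4)}v)|\ge\eta .
\end{equation}

We claim that there are $\rho,\theta\in(0,1)$ and $h_k\in G$, $k\ge0$, such that the numbers $\varepsilon_k=\|L_{h_k}-I\|$ satisfy
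\begin{equation}\label{eq:hk}
0<\varepsilon_k\le2^{-2^k},\qquad |h_k(z)-z|\le2\varepsilon_k|z|\quad\text{for }|z|\le\rho\theta^k .
\end{equation}
Suppose that $A=L_h-I$ has small norm $\varepsilon>0$, and that $|h(z)-z|\le2\varepsilon|z|$ on a ball of small radius $r$. Since $\tr A=-\det A$, we have $A/\varepsilon\in\mathcal K$. Choose $s\in\Sigma'$ giving the first inequality of \eqref{eq:eta} for $A/\varepsilon$, and put $h'=shs^{-1}$. On the ball of radius $r/C$ write $h=\id+X$ and $h'=\id+Y$. By Cauchy's estimates, $X$ and $Y$ are $C\varepsilon$-Lipschitz there. Hence, for $|w|\le r/C$,
$$|hh'(w)-h'h(w)|\le|X(h'(w))-X(w)|+|Y(h(w))-Y(w)|\le C\varepsilon^2|w| .$$
Every $z$ with $|z|\le r/C$ equals $h'h(w)$ for some $|w|\le2|z|$. So the commutator $\tilde h=hh'(h'h)^{-1}$ satisfies $|\tilde h(z)-z|\le C\varepsilon^2|z|$ for these $z$. Moreover
$$L_{\tilde h}-I=[A,L_sAL_s^{-1}]\,(L_{h'}L_h)^{-1},$$
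so the norm $\tilde\varepsilon$ of this matrix satisfies $\eta\varepsilon^2/2\le\tilde\varepsilon\le C\varepsilon^2$. Cauchy's estimates give $|\tilde h(z)-L_{\tilde h}z|\le C\varepsilon^2|z|^2/r$. This is at most $\tilde\varepsilon|z|$ for $|z|\le\theta r$, where $\theta$ is independent of $h$, $\varepsilon$ and $r$. By (i) we can choose $h_0$ with $\varepsilon_0>0$ as small as we like. Choosing $\rho$ small and iterating the construction proves \eqref{eq:hk}.

\smallskip
\emph{Step 2: small motions in all directions.}
Fix a compact set $Q\subset\BB\setminus\{0\}$. We claim that there is $M>1$ with the following property. For all large $k$ and all $p\in Q$, there are $u_1,\dots,u_4\in G$ such that $u_i=\id+\varepsilon_kX_i$ on the ball of radius $M^{-k}$ about $p$, where
\begin{equation}\label{eq:frame}
|X_i|\le M^k,\qquad \|DX_i\|\le M^k,\qquad |{\det}_\RR(X_1(p),\dots,X_4(p))|\ge M^{-k}.
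\end{equation}
Starting from $p$, apply (ii) repeatedly until we first reach a point $q=g(p)$ with $|q|\le\theta^{2k}$. This takes $O(k)$ steps, all within $\BB$. As $\Sigma$ is finite, $|q|\ge C^{-k}$. By the chain rule, $g$ and $g^{-1}$ have first and second derivatives bounded by $C^k$ on the balls of radius $C^{-k}$ about $p$ and $q$ respectively.

For $s\in\Sigma'$, \eqref{eq:hk} and Cauchy's estimates give
$$v_s:=sh_ks^{-1}(q)-q=L_s(L_{h_k}-I)L_s^{-1}q+O(\varepsilon_k\theta^k|q|).$$
By \eqref{eq:eta}, there are $s_1,\dots,s_4\in\Sigma'$ with $|\det_\RR(v_{s_1},\dots,v_{s_4})|\ge\frac12\eta(\varepsilon_k|q|)^4$. Put $u_i=g^{-1}s_ih_ks_i^{-1}g$. Since $\varepsilon_k$ decays faster than any exponential, $u_i$ moves the points of a ball of radius $C^{-k}$ about $p$ by at most $C^k\varepsilon_k$, and
$$u_i(p)-p=Dg^{-1}(q)\,v_{s_i}+O(C^k\varepsilon_k^2).$$
This gives the first and third bounds in \eqref{eq:frame}. The second follows from the first by Cauchy's estimates, after increasing $M$.

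\smallskip
\emph{Step 3: smoothing.}
Let $\psi$ be any smooth real function supported in the unit ball of $\RR^4=\CC^2$, and put $\psi_t(z)=t^{-4}\psi(z/t)$. For small $t>0$, let $k$ be least with $2^{-2^k}\le t^2$. Then $\varepsilon_k\le t^2$, and $M^k$ is bounded by a fixed power of $\log(1/t)$. Let $p\in Q$. The image under $u_i$ of the ball of radius $2t$ about $p$ contains the ball of radius $t$. Since $\chi\circ u_i=\chi$, a change of variables gives
$$(\chi*\psi_t)(p)=\int_{|z-p|<2t}\chi(z)\,\psi_t\big(p-z-\varepsilon_kX_i(z)\big)\,{\det}_\RR Du_i(z)\,dz .$$
Here $X_i(z)=X_i(p)+O(M^kt)$ and $\det_\RR Du_i=1+O(\varepsilon_kM^k)$. Expand $\psi_t$ about $p-z$ to first order, cancel $(\chi*\psi_t)(p)$, and divide by $\varepsilon_k$. We get
$$|X_i(p)\cdot\nabla(\chi*\psi_t)(p)|\le C\big(M^k+\varepsilon_kM^{2k}t^{-2}\big)\le CM^{2k}.$$
By \eqref{eq:frame} and Cramer's rule, $|\nabla(\chi*\psi_t)|\le CM^{6k}=O(t^{-1/2})$ on $Q$.

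Now take $\int\psi=1$. In real coordinates $y_1,\dots,y_4$ we have
$$\frac{\partial}{\partial t}(\chi*\psi_t)=-\sum_{j=1}^4\frac{\partial}{\partial y_j}\big(\chi*(y_j\psi)_t\big).$$
This is $O(t^{-1/2})$ on $Q$, by the last estimate applied to the functions $y_j\psi$. Hence $\chi*\psi_t$ converges uniformly on $Q$ as $t\to0$. The limit is continuous, and equals $\chi$ almost everywhere.
\end{proof}

\subsection{Good points}
Call $d=(0,0,d_3,\dots,d_n)\in V$ \emph{good} if the product $c=d_3\cdots d_n$ satisfies $|c|<1/2$ and $c^2\notin\RR$.

\begin{lem}\label{lem:good}
Every good point $d$ has an open neighborhood $N_d\subset V$ in which each $\Gamma_n$-invariant Borel set is null or conull.
\end{lem}

\begin{proof}
Fix $j\ge3$. Since $\partial H/\partial x_j=2d_j\ne0$ at $d$, the $x_k$ with $k\ne j$ are local coordinates on $V$. The group $G$ generated by $(b_1b_j)^2$ and $(b_2b_j)^2$ preserves the slices on which the $x_k$, $k\notin\{1,2,j\}$, are constant. In each nearby slice it fixes the origin of the chart $(x_1,x_2)$. In the slice through $d$, its generators have derivatives
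$$\alpha=\begin{pmatrix}1&2c\\0&1\end{pmatrix},\qquad\beta=\begin{pmatrix}1&0\\2c&1\end{pmatrix}.$$
By Shimizu's lemma \cite{Shi}, two such matrices with $c\neq0$ can generate a discrete group only if $|4c^2|\ge1$. So the closure of $\langle\alpha,\beta\rangle$ has a non-zero real Lie algebra $\mathfrak h$. The group is Zariski dense in $\SLtwoC$ and preserves $\mathfrak h+i\mathfrak h$ and $\mathfrak h\cap i\mathfrak h$. Hence $\mathfrak h$ is either $\mathfrak{sl}(2,\CC)$ or a real form of it. In the second case the adjoint traces $(2\pm4c^2)^2-1$ of $\alpha^{\pm1}\beta$ would be real, and so would $c^2$. Thus hypothesis (i) of Proposition \ref{prop:local} holds. It also holds in all nearby slices, whose origins are good.

Choose a finite set $\Sigma\subset G$ such that each unit vector $v$ satisfies $|L_sv|<1/4$ for some $s\in\Sigma$. By continuity, hypothesis (ii) holds on one and the same ball in all nearby slices. By Proposition \ref{prop:local} and Fubini's theorem, there is a fixed neighborhood of $d$ on which the indicator function of any invariant set agrees almost everywhere with a function $\chi_j(x_3,\dots,x_n)$ independent of $x_j$.

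This holds for each $j\ge3$. The map $\pi_{12}$ is open and almost all of its values are regular, so $\chi_3=\cdots=\chi_n$ almost everywhere on a fixed polydisc about $(d_3,\dots,d_n)$. The common function is independent of each variable, and so is constant almost everywhere.
\end{proof}

\subsection{Moving along conics}\label{ss:conics}
From now on $n\ge4$.

\begin{lem}\label{lem:spread}
Let $O\subset V$ be open and invariant, and let $x\in O$ satisfy $\phi_{ij}(x)\in[-2,2]$. Then $O$ contains entire conics $\pi_{ij}^{-1}(y)$ with $y$ arbitrarily close to $\pi_{ij}(x)$. In particular, $\overline O$ contains the $\{i,j\}$-conic through $x$.
\end{lem}

\begin{proof}
The maps $\pi_{ij}$ and $\phi_{ij}$ are open, and $\sum_{k\ne i,j}x_k^2$ is not constant on any non-zero level set of $\phi_{ij}$ in $\CC^{n-2}$. Moving $x$ slightly, we may therefore assume that this sum differs from $\mu$, and that $\phi_{ij}(x)=\lambda+\lambda^{-1}$, where $|\lambda|=1$ and $\lambda$ is not a root of unity. For $y$ near $\pi_{ij}(x)$, the coordinate $u$ of \S\ref{ss:basicconics} identifies $\pi_{ij}^{-1}(y)$ with $\CC^*$, and $b_ib_j$ multiplies $u$ by $\lambda(y)^{\pm2}$.

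An irrational rotation is minimal, so $O$ contains the circle $|u|=|u(x)|$ in the conic through $x$. By compactness there is $\eta>0$ such that $O$ contains the annulus $e^{-\eta}<|u/u(x)|<e^{\eta}$ in all nearby conics. There are $y$ arbitrarily close to $\pi_{ij}(x)$ with $0<\log|\lambda(y)|<\eta$. For these, the translates of the annulus cover $\CC^*$. The last assertion follows from the continuity of the roots of $H-\mu$ as a polynomial in $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
Let $Z\subset V$ be defined by $x_1=x_2=0$ and $|x_3|,\dots,|x_{n-1}|<r$. On $Z$, the square of $c=x_3\cdots x_n$ is the non-constant polynomial
$$c^2=x_3^2\cdots x_{n-1}^2\,(\mu-x_3^2-\cdots-x_{n-1}^2)$$
in the \emph{parameters} $x_3,\dots,x_{n-1}$. Choose $r$ so small that $|c|<1/2$ on $Z$. Whether a point of $Z$ is good then depends only on its parameters, and the good parameters form an open dense set. Define
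$$\E=\bigcup_{d\in Z\text{ good}}\Gamma_nN_d .$$

\emph{Ergodicity.} Let $\chi$ be the indicator function of an invariant Borel set, and let $\chi[d]$ be its almost sure value on $N_d$. This is a locally constant function of the good point $d$. Suppose that two good points $d,d'\in Z$ differ only in the coordinates $k$ and $n$, where $3\le k<n$. Since $\phi_{kn}(d)=0$, Lemma \ref{lem:spread} shows that $\Gamma_nN_d$ meets $N_{d'}$. Hence $\chi[d]=\chi[d']$. After a small perturbation, any two good points of $Z$ are joined by such steps through good points, changing one parameter at a time. So $\chi$ is constant almost everywhere on $\E$.

If $\E$ met $\D$, it would contain a non-empty wandering open set, by Proposition \ref{prop:HTZ}(a) and Lemma \ref{lem:faithful}. Two disjoint open subsets of that set would have disjoint orbits, contradicting ergodicity.

\emph{The closure of $\E$.} Let $O$ be an invariant open set containing a point at which (B1) fails. We must show that $O$ meets $\E$. By Lemma \ref{lem:spread}, $O$ contains a conic, and hence a point with a zero coordinate. The same lemma provides the following move.
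\begin{itemize}
\item[$(*)$] If $x\in O$ has $x_i=0$, and $i,j,k$ are distinct, then $O$ contains points $x'$ with $x_j'=0$ and with $x_l'$ arbitrarily close to $x_l$ for all $l\ne j,k$.
\end{itemize}
After one move we may assume that the zero coordinate has index less than $n$. Now use $(*)$ with $k=n$, letting $j$ run through the other indices less than $n$, and once more with $j=2$ if necessary. We obtain $x\in O$ with $x_2=0$ and $|x_3|,\dots,|x_{n-1}|<r$. Since $O$ is open, we may perturb $x_3,\dots,x_n$ so that the parameters are good. A last use of $(*)$, with $(i,j,k)=(2,1,n)$, gives points of $O$ which accumulate at a good point of $Z$. So $O$ meets $\E$.

Finally, a point outside $\overline\E$ now has a connected neighborhood on which (B1) holds. By Lemma \ref{lem:harnack}, this neighborhood is either contained in $\D$ or disjoint from it. The point is therefore not on the boundary of $\D\cap V$.
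\end{proof}

\section{Further directions}\label{s:further}

\begin{enumerate}
\item We have not decided whether $\Gamma_n$ is ergodic on all of $V\setminus\D$. For $n\ge4$, Theorem \ref{thm:erg} leaves two sets to be examined. One is the nowhere dense set $\partial\E$, whose measure we do not know. The other is the open set $V\setminus(\D\cup\overline\E)$, on which (B1) holds and (B2) fails at every point. Whether it is empty is the analogue of \cite[Question 1]{RRq}. By Theorem \ref{thm:max}, the action on both sets is conservative.

\item Our proof of Theorem \ref{thm:maps} uses characteristic zero. In positive characteristic one has at least to allow Frobenius maps, and it would be interesting to have the full list.
\end{enumerate}

\appendix
\section{Polynomial maps}\label{s:appendix}

\subsection{The degree along a conic}\label{ss:degree}
Put
$$B=\CC[x_3,\dots,x_m],\qquad \phi=x_3\cdots x_m,\qquad q=\mu-x_3^2-\cdots-x_m^2 .$$
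The coordinate ring of $V_{m,\mu}$ is $\OO=B[x_1,x_2]/(x_1^2-\phi x_1x_2+x_2^2-q)$. It is a free $B$-module with basis $1$, $x_2^d$, $x_1x_2^{d-1}$ ($d\ge1$). Let $L$ be the extension of the fraction field of $B$ by an element $\lambda$ with $\lambda+\lambda^{-1}=\phi$. It is quadratic, because $\phi^2-4$ is not a square. In this appendix a bar denotes its Galois involution $\lambda\mapsto\lambda^{-1}$, extended so as to fix $\OO$.

Put $u=x_1-\lambda x_2$ and $\delta=\lambda^{-1}-\lambda$. Then $u\bar u=q$, $\delta\bar\delta=4-\phi^2$, and
\begin{equation}\label{eq:xu}
x_1=\frac{\lambda^{-1}u-\lambda\bar u}{\delta},\qquad x_2=\frac{u-\bar u}{\delta}.
\end{equation}
Thus $\OO$ embeds in $\OO\otimes_BL=L[u,u^{-1}]$, and in particular is a domain. For $0\ne R\in\OO$, let $\deg R$ be the largest exponent of $u$ in $R$. If $\beta,\beta'\in B$ are not both zero, then $\beta x_2^d+\beta'x_1x_2^{d-1}$ has leading term $(\beta+\beta'\lambda^{-1})\delta^{-d}u^d$. It follows that $\deg R\ge0$, with equality exactly when $R\in B$, and that the leading coefficient of $R$ lies in $\delta^{-\deg R}B[\lambda]$. In particular, the units of $\OO$ are constants.

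\begin{lem}\label{lem:pell}
If $\xi\in L^*$ and $\xi+\xi^{-1}\in B$, then $\xi\in\CC^*$ or $\xi=\pm\lambda^l$ for some $l\in\Z$.
\end{lem}

\begin{proof}
The ring $\CC[\lambda^{\pm1},x_4^{\pm1},\dots,x_m^{\pm1}]$ contains $B$, is integrally closed, and has fraction field $L$. Both $\xi$ and $\xi^{-1}$ are integral over $B$, so $\xi$ is a unit of this ring. Thus $\xi=\lambda^lM$, where $M$ is a constant times a Laurent monomial in $x_4,\dots,x_m$. The conjugate $\bar\xi=\lambda^{-l}M$ equals $\xi$ or $\xi^{-1}$. In the first case $\xi$ lies in the fraction field of $B$, and so is a unit of $B$. In the second, $M^2=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:maps}}
Write $f=(R_1,\dots,R_n)$ with $R_j\in\OO$. We may assume that $f$ is not constant, and that no coordinate of $g\circ f$ vanishes identically for any $g\in\Gamma_n^*$; otherwise (2) or (1) holds.

At a smooth point of $V_{m,\mu}$ the tangent space is spanned by the vector fields $(\partial_jH)\partial_i-(\partial_iH)\partial_j$, so one of them does not annihilate $f$. Permuting the source coordinates, we may assume that this happens for $\{i,j\}=\{1,2\}$. Then the $R_j$ do not all lie in $B$, and the same is true for each $g\circ f$. The permutation is harmless: it can be moved across a standard embedding to the target, and on the Cayley cubic it is a monomial map.

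\smallskip
\emph{Step 1: descent.}
Compose $f$ with an element of $\Gamma_n^*$ so that the sum of the degrees $r_j=\deg R_j$ is minimal and $r_1\ge\cdots\ge r_n$. Put $R_1'=R_2\cdots R_n-R_1$. By minimality, $\deg R_1'\ge r_1$. On the other hand,
$$R_1R_1'=R_2^2+\cdots+R_n^2-\nu$$
has degree at most $2r_2$. Hence $\deg R_1'=r_1=r_2=:k$. Then $R_2\cdots R_n=R_1+R_1'$ has degree at most $k$. So $R_3,\dots,R_n\in B$ and $k\ge1$. Put
$$\phi'=R_3\cdots R_n,\qquad q'=\nu-R_3^2-\cdots-R_n^2,$$
so that
\begin{equation}\label{eq:conic}
R_1^2-\phi'R_1R_2+R_2^2=q' .
\end{equation}

\emph{Step 2: the map on a conic.}
Let $\xi$ be the leading coefficient of $R_1$ divided by that of $R_2$. By \eqref{eq:conic}, $\xi+\xi^{-1}=\phi'$, and Lemma \ref{lem:pell} applies.

Suppose that $\xi$ is constant. Then $\phi'$ is a non-zero constant, so $R_3,\dots,R_n$ and $q'$ are constants. Now $(R_1-\xi R_2)(R_1-\xi^{-1}R_2)=q'$, so one factor is zero or a unit of $\OO$, and hence constant. This is case (2).

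Otherwise $\xi$ is, up to sign, a non-zero power of $\lambda$. Changing the signs of $R_2$ and $R_3$, and exchanging $R_1$ and $R_2$, if necessary, we may assume that $\xi=\lambda^{-l}$ with $l\ge1$. Introduce the Chebyshev polynomials
$$T=\lambda^l+\lambda^{-l},\qquad S=\frac{\lambda^l-\lambda^{-l}}{\lambda-\lambda^{-1}} .$$
They are polynomials in $\phi$ of degrees $l$ and $l-1$. We have $\phi'=T$ and $4-T^2=(4-\phi^2)S^2$. Also, $T$ has $l$ distinct roots, and $S$ does not vanish at $\phi=\pm2$.

Let $e\delta^{-k}$ be the leading coefficient of $R_2$, where $0\ne e\in B[\lambda]$. The element $U=R_1-\lambda^lR_2$ has leading term $eS\delta^{1-k}u^k$, and $U\overline U=q'$ by \eqref{eq:conic}. So $q'\ne0$, and $U$ is a unit of $L[u,u^{-1}]$. It therefore equals its leading term:
\begin{equation}\label{eq:U}
R_1-\lambda^lR_2=eS\,\delta^{1-k}u^k .
\end{equation}
Multiplying by the conjugate gives the following identity in $B$:
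\begin{equation}\label{eq:norm}
(4-\phi^2)^{k-1}\,q'=e\bar e\,S^2q^k .
\end{equation}
We shall compare it with an upper bound. The product $R_3\cdots R_n=T$ has degree $l$ in each variable $x_i$, $3\le i\le m$. Hence
\begin{equation}\label{eq:upper}
\deg_{x_i}q'\le2l,\ \text{ with equality only if just one of $R_3,\dots,R_n$ involves $x_i$.}
\end{equation}

\emph{Step 3: the case $(m,\mu)\ne(3,4)$.}
Here $q$ is not divisible by either of the irreducible polynomials $\phi\pm2$. So $4-\phi^2$ is prime to $Sq$, and \eqref{eq:norm} shows that $S^2q^k$ divides $q'$. The degree of $S^2q^k$ in each $x_i$ is $2l+2k-2$. By \eqref{eq:upper}, it follows that $k=1$, that
\begin{equation}\label{eq:omega}
q'=\omega S^2q\quad\text{with}\quad\omega=e\bar e\in\CC^*,
\end{equation}
and that each $x_i$ occurs in just one of $R_3,\dots,R_n$.

Suppose that $l\ge2$. Then $T$ has a factor $\phi-t$ with $t\ne0$. This factor is irreducible and involves all of $x_3,\dots,x_m$. It divides one of $R_3,\dots,R_n$, say $R_3$. So $R_4,\dots,R_n$ are constants and $R_3=\alpha T$ with $\alpha\in\CC^*$. Then $q'-\alpha^2(4-\phi^2)S^2$ is a constant. It is divisible by $S$, and hence zero. This gives $\omega q=\alpha^2(4-\phi^2)$, a contradiction. So $l=1$ and $S=1$.

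Now $R_3\cdots R_n=x_3\cdots x_m$, so $R_3,\dots,R_n$ are constant multiples of monomials in disjoint sets of variables. By \eqref{eq:omega}, the sum of their squares is $\nu-\omega\mu+\omega(x_3^2+\cdots+x_m^2)$. After reordering, we therefore have $R_i=\zeta_ix_i$ with $\zeta_i^2=\omega$ for $3\le i\le m$. The remaining $R_j$ are constants $c_j$, with
$$\zeta_3\cdots\zeta_m\,c_{m+1}\cdots c_n=1,\qquad\nu=\omega\mu+\sum_{j>m}c_j^2 .$$

Choose $\zeta$ with $\zeta^2=\omega$. Then $e/\zeta$ has norm $1$ and trace in $B$, so Lemma \ref{lem:pell} gives $e=\pm\zeta\lambda^s$ with $s\in\Z$. By \eqref{eq:U}, $R_1-\lambda R_2=\pm\zeta\lambda^su$. The operations
$$(R_1,R_2)\mapsto(R_2,\phi R_2-R_1),\qquad(R_1,R_2)\mapsto(-R_1,-R_2)$$
come from $\Gamma_n^*$, and multiply $R_1-\lambda R_2$ by $\lambda$ and by $-1$ respectively. So we may arrange that $R_1-\lambda R_2=\zeta u$. This equation and its conjugate give $R_1=\zeta x_1$ and $R_2=\zeta x_2$. Thus $f$ is a standard embedding.

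\smallskip
\emph{Step 4: the case $(m,\mu)=(3,4)$.}
Here $q=4-\phi^2=\delta\bar\delta$. So $w=u/\delta$ satisfies $\bar w=w^{-1}$, and \eqref{eq:xu} becomes the parametrization \eqref{eq:cayley}. Identity \eqref{eq:norm} reads $q'=e\bar e\,(4-T^2)$. By \eqref{eq:upper}, $e\bar e$ is constant and, after reordering, $R_3=\zeta T$ and $R_j=c_j$ for $j>3$, with constants satisfying $\zeta c_4\cdots c_n=1$. Comparing the two expressions for $q'$ gives $e\bar e=\zeta^2$ and $\nu=4\zeta^2+\sum c_j^2$.

As before $e=\pm\zeta\lambda^s$, and changing the signs of $R_1$ and $R_2$ if necessary removes the sign. Put $\lambda'=\lambda^l$ and $w'=\lambda^sw^k$. Then \eqref{eq:U} reads $R_1-\lambda'R_2=\zeta(\lambda'^{-1}-\lambda')w'$. Together with its conjugate, this gives
$$(R_1,R_2,R_3)=\zeta\,\big(\lambda'^{-1}w'+\lambda'w'^{-1},\ w'+w'^{-1},\ \lambda'+\lambda'^{-1}\big).$$
So $f$ is the monomial map $(\lambda,w)\mapsto(\lambda^l,\lambda^sw^k)$ followed by a standard embedding. This completes the proof. \qed

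\subsection{Proof of Corollary \ref{cor:dominant}}
A dominant map must fall under case (3) of Theorem \ref{thm:maps}, with $m=n$. Up to $\Gamma_n^*$, it is then a diagonal isomorphism with $\zeta_i^2=\zeta_1\cdots\zeta_n=\omega$ and $\nu=\omega\mu$. Squaring the product gives $\omega^{n-2}=1$. Conversely, every such $\omega$ occurs: take square roots $\zeta_i$ of $\omega$, and change the sign of one of them if necessary. This gives the criterion $\mu^{n-2}=\nu^{n-2}$.

These diagonal maps form a group, and those with $\omega=1$ are the even sign changes. If $\mu=\nu\ne0$, then $\omega=1$ and the map lies in $\Gamma_n^*$. If $\mu=\nu=0$, all $n-2$ values of $\omega$ occur. Finally, by Lemma \ref{lem:faithful}, an element of $\Gamma_n^*$ which preserves $\|\cdot\|_\infty$ on $V_{n,\mu}$ is a signed permutation. Since $V_{n,\mu}$ spans $\CC^n$, it follows that $\Gamma_n^*$ acts faithfully on $V_{n,\mu}$, and that none of its elements restricts to a diagonal map with $\omega\ne1$. \qed

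\end{document}
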